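\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Le}{Lemma}
\newtheorem{Th}{Theorem}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{The Earth--Moon and Empire Problems\\ with a Forbidden Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Earth--Moon problem of Ringel for $t$ planar layers, and the empire problem of Heawood for empires of $t$ countries, when the graph to be coloured has no copy of a fixed graph $F$. Without this restriction both problems require about $6t$ colours. We solve both asymptotically for every $2$-connected $F$: the number of colours needed is $(1+o(1))t$ if $F=K_{2,m}$ for some $m$, and $(2+o(1))t$ otherwise. In particular the answer is $(2+o(1))t$ for $K_r$-free graphs, for every fixed $r\ge3$. For $r\ge4$ the known results placed it between $t+1$ and $(3+o(1))t$. The upper bounds hold for list colouring, and deciding colourability is NP-complete for numbers of colours almost up to these thresholds. For $K_r$-free unions of $t$ graphs with no $K_h$ minor we show that the answer is $(h-2+o(1))t$.
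\end{abstract}

\section{Introduction}

Let $t$ be a positive integer. A graph has {\em thickness} at most $t$ if it is the union of $t$ planar graphs, called its {\em layers}. A {\em $t$-empire graph} is a graph $H$ whose vertices are partitioned into {\em empires} of size at most $t$. Its {\em reduced graph} $R(H)$ is the simple graph on the empires in which two of them are adjacent whenever an edge of $H$ joins them. Any union of $t$ layers is the reduced graph of their disjoint union. The Earth--Moon problem \cite{Ri} asks for the largest chromatic number of a graph of thickness $t$ (originally for $t=2$). The empire problem \cite{He} asks for the largest chromatic number of $R(H)$ when $H$ is planar.

Euler's formula shows that $6t$ colours are enough in both problems, and for $t\ge2$ this is the answer to the second one \cite{JR}. The answer to the first lies between $9$ and $12$ for $t=2$, and between $6t-2$ and $6t$ for $t\ge3$ (see \cite{Hu,Sz}). For large $t$ the lower bounds come from complete graphs. It is natural to ask, as Gr\"otzsch's theorem does for a single planar graph, how many colours are needed once a fixed subgraph $F$ is forbidden.

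Known results give the order of magnitude. Kostochka and Stiebitz \cite{KS} (see also \cite{KP}) proved that, for fixed $r$, a $K_r$-free $k$-critical graph has at least $(1-o(1))k$ edges per vertex. By Euler's formula, $(3+o(1))t$ colours therefore suffice for any fixed $F$. The same argument gives $(\frac{g}{g-2}+o(1))t$ for girth $g$, and so $(2+o(1))t$ for triangle-free graphs. In the other direction, Kostochka and Ne\v{s}et\v{r}il \cite{KN} built $t$-degenerate graphs of arbitrarily large girth and chromatic number $t+1$, and such graphs are unions of $t$ forests. Much stronger upper bounds hold when the maximum degree is bounded \cite{Jo,Mo,OA}, and, for triangle-free graphs, when the number of vertices is at most exponential in the degeneracy \cite{BF}. Neither condition is available here.

Thus for $K_4$-free graphs, for instance, a factor of three separated the two bounds. In this paper we close the gap for every $2$-connected $F$. In both problems the answer is $(1+o(1))t$ if $F=K_{2,m}$ for some $m\ge2$, and $(2+o(1))t$ for every other such $F$. In particular it is $(1+o(1))t$ for graphs of girth at least five. For $F=K_3$ only the lower bound is new, and for $F=K_{2,m}$ only the upper bound. Up to $o(t)$, these are also the points at which deciding colourability stops being NP-complete. If $F$ is not bipartite and the layers are only assumed to have no $K_h$ minor, the answer is $(h-2+o(1))t$. Here counting edges does not even give a bound linear in $h$. We do not improve the bounds for the Earth--Moon problem with no forbidden subgraph, which remains open.

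A planar graph may have nearly three edges per vertex, but two of them are enough to account for all edges outside a subgraph of bounded degree \cite{BKPY}. The same fact lies behind the value $2t+1$ of the defective chromatic number for thickness $t$ \cite{OOW}. Our main tool shows that, in a $K_r$-free graph, the edges of the bounded degree part are asymptotically free even for proper colourings. The difficulty is that such edges may end at vertices of huge degree, which have to be coloured early and then use up colours. We arrange the vertices in levels so that most of these edges join equal or consecutive levels, and we colour each level in a way that leaves room for the next.

The levels are constructed in Section~\ref{levels} and coloured in Section~\ref{colouring}. Section~\ref{gadgets} describes the graphs used for the lower bounds. Section~\ref{minors} treats layers with an excluded minor, and Section~\ref{planar} contains the results on planar layers.

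Graphs are finite and simple, and {\em $F$-free} means having no subgraph isomorphic to $F$. For real $x$, a graph is {\em $x$-choosable} if it can be properly coloured from any lists of size at least $x$. A {\em $(d,\Delta)$-decomposition} of a graph is a partition of its edges into {\em arcs} and {\em light edges}, with an orientation of the arcs, such that every vertex is the tail of at most $d$ arcs and is incident with at most $\Delta$ light edges.

\section{Levels}
\label{levels}

In a graph with a $(d,Cd)$-decomposition the degrees can be arbitrarily large. The next lemma confines most neighbours of each vertex to much lower levels, where they will not matter.

\begin{Le}
\label{lev}
Let $C\ge1$ and $0<\eta<1$, and put $D=1+64(C+1)^3/\eta^2$. If $d\ge1$ and $G$ has a $(d,Cd)$-decomposition, then each vertex $v$ can be given an integer level $\ell(v)\ge0$ so that the following hold for all $v$.
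\begin{enumerate}
\item[\bf L1] At most $(1+\eta)d$ neighbours of $v$ have level at least $\ell(v)+2$.
\item[\bf L2] At most $Dd$ neighbours of $v$ have level at least $\ell(v)-1$.
\end{enumerate}
\end{Le}
\begin{pf}
Let $I(v)$ be the set of vertices joined to $v$ by a light edge or by an arc directed towards $v$. At most $d$ neighbours of $v$ lie outside $I(v)$, and each vertex belongs to $I(v)$ for at most $(C+1)d$ vertices $v$.

Start with all vertices at level $0$. As long as possible, raise by one the level of a vertex $v$ such that
\begin{enumerate}
\item[(a)] more than $\eta d$ vertices of $I(v)$ have level at least $\ell(v)+2$, or
\item[(b)] more than $(D-1)d$ vertices of $I(v)$ have level at least $\ell(v)-1$.
\end{enumerate}
If this process stops, then {\bf L1} and {\bf L2} hold.

Consider any moment of the process. Let $n=|V(G)|$ and let $n_j$ be the number of vertices of level at least $j$, so $n_{-1}=n_0=n$. Put $\Lambda=4(C+1)/\eta$ and note that $D-1=4(C+1)\Lambda^2$. A vertex $v$ of level at least $j\ge1$ was once raised from $j-1$ to $j$, and levels never decrease. Hence $I(v)$ now contains more than $\eta d$ vertices of level at least $j+1$, or more than $(D-1)d$ vertices of level at least $j-2$. Double counting gives
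\[
n_j\le\frac{C+1}{\eta}\,n_{j+1}+\frac{C+1}{D-1}\,n_{j-2}
=\frac{\Lambda}{4}\,n_{j+1}+\frac{1}{4\Lambda^2}\,n_{j-2}.
\]
Multiply by $\Lambda^j$ and sum over $j\ge1$. The finite sum $S=\sum_{j\ge1}\Lambda^jn_j$ then satisfies
\[
S\le\frac S4+\frac14\left(S+n+\frac n\Lambda\right)\le\frac S2+\frac n2 .
\]
So $S\le n$ at all times. Every step increases $S$ by at least $\Lambda$, and therefore the process stops.
\end{pf}

\section{A Colouring Theorem}
\label{colouring}

All our upper bounds will be derived from the following result.

\begin{Th}
\label{main}
Let $r\ge3$, $C\ge1$ and $\varepsilon>0$ be fixed. For all sufficiently large $d$, every $K_r$-free graph with a $(d,Cd)$-decomposition is $(1+\varepsilon)d$-choosable.
\end{Th}

The graphs of \cite{KN} show that $(1+\varepsilon)d$ cannot be replaced by $d$, even if there are no light edges.

To colour one level we use the method of Molloy \cite{Mo} and Bernshteyn \cite{Be}, which builds on a counting argument of Shearer \cite{Sh}. We need to control the colours left for vertices that are not being coloured yet, so we give the proofs in full. Given lists $L$, a {\em partial colouring} gives each vertex a colour from its list or leaves it {\em blank}, with no two adjacent vertices receiving the same colour.

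\begin{Le}
\label{spare}
Fix $r\ge3$ and $D\ge1$. For every $\gamma\in(0,1]$ there are constants $f(\gamma)\in(0,\gamma]$ and $c(\gamma)>0$ with the following property for all $d\ge1$. Let $J$ be a $K_r$-free graph on at most $Dd$ vertices, with arbitrary finite lists, and let $M$ be a finite set of at least $\gamma d$ colours. Then with probability at least $1-e^{-c(\gamma)d}$, a uniformly random partial colouring of $J$ leaves at least $f(\gamma)d$ colours of $M$ unused.
\end{Le}
\begin{pf}
Put $k=\lceil 8D/\gamma\rceil$. By the Erd\H{o}s--Szekeres bound, a $K_r$-free graph on $n$ vertices has an independent set of size $\lfloor n^{1/(r-1)}\rfloor$. It thus has at least $2^{\lfloor n^{1/(r-1)}\rfloor}$ independent sets, of which at most $(n+1)^k$ have size less than $k$. Hence there is an $n_0\ge1$, depending only on $r$ and $k$, such that for $n>n_0$ at least half of the independent sets have size at least $k$. Put $p=2^{-n_0}$.

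Let $M=\{c_1,\dots,c_\mu\}$. Take a uniformly random partial colouring and modify it as follows, for $i=1,\dots,\mu$ in turn. Let $Q_i$ consist of the vertices that have $c_i$ in their list and are currently blank or coloured $c_i$. Choose a uniformly random independent set $I_i$ of $J[Q_i]$, colour it $c_i$, and make the rest of $Q_i$ blank. This resamples one colour class conditionally on all the others, so the distribution remains uniform. At the end $I_i$ is the class of $c_i$. In particular the sets $I_i$ are disjoint.

Let $W_i$ be $1/p$ if $I_i=\emptyset$, be $2$ if $|I_i|\ge k$, and be $0$ otherwise. Condition on everything before step $i$. If $|Q_i|\le n_0$, then $I_i=\emptyset$ with probability at least $p$. Otherwise $|I_i|\ge k$ with probability at least $1/2$. In both cases the conditional expectation of $W_i$ is at least $1$. Since $|W_i-1|\le1/p$, Azuma's inequality gives
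\[
\Pr\Big[\sum_{i=1}^{\mu}W_i\le\mu/2\Big]\le e^{-\mu p^2/8}.
\]
At most $Dd/k\le\mu/8$ of the disjoint sets $I_i$ have size at least $k$, and they contribute at most $\mu/4$ to the sum. So if the sum exceeds $\mu/2$, at least $p\mu/4$ of the sets are empty. We may take $f(\gamma)=p\gamma/4$ and $c(\gamma)=p^2\gamma/8$.
\end{pf}

In the next lemma the same constant $\delta$ appears in the hypothesis and in the conclusion. This is what allows us to apply it any number of times.

\begin{Le}
\label{step}
Fix $r\ge3$, $D\ge1$ and $0<\eta<1$. There is a $\delta\in(0,\eta)$ such that the following holds for all large $d$. Let $G$ be a $K_r$-free graph of maximum degree at most $Dd$ whose vertex set is partitioned into $A$ and $B$. Suppose that the vertices of $A$ have lists of size at least $\delta d$ and those of $B$ have lists of size at least $\eta d$. Then $G[A]$ can be properly coloured from its lists so that every $v\in B$ has at least $\delta d$ colours in its list that appear on none of its neighbours.
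\end{Le}
\begin{pf}
We may assume that the lists are finite. With $f$ as in Lemma~\ref{spare}, put $\delta=f(\eta)/2$, $\beta=f(\delta)\le\delta$ and $b=\lceil\sqrt d\rceil$. We take $d$ so large that $b\le\beta d/2$.

Let $\phi$ be a uniformly random partial colouring of $G[A]$. For $v\in V(G)$, let $N_v$ be the set of neighbours of $v$ in $A$, and let $L_\phi(v)$ be the set of colours in the list of $v$ that are not used on $N_v$. Define two events.
\begin{enumerate}
\item[$X_v$:] $|L_\phi(v)|<\beta d$ if $v\in A$, and $|L_\phi(v)|<2\delta d$ if $v\in B$.
\item[$Y_v$:] at least $b$ vertices $u\in N_v$ are blank and have $|L_\phi(u)|\ge\beta d$.
\end{enumerate}

Fix $v$ and condition on the restriction of $\phi$ to $A\setminus N_v$. On $N_v$, $\phi$ is then a uniformly random partial colouring of $G[N_v]$, with each list reduced by the colours of the neighbours in $A\setminus N_v$. Apply Lemma~\ref{spare} with $M$ the list of $v$, and with $\gamma=\delta$ or $\gamma=\eta$ according as $v\in A$ or $v\in B$. It shows that $X_v$ has conditional probability at most $e^{-cd}$, where $c=\min\{c(\delta),c(\eta)\}$.

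Next fix a set $U$ of $b$ vertices of $N_v$. Consider an outcome $\phi$ in which every $u\in U$ is blank and has $|L_\phi(u)|\ge\beta d$. Colouring the vertices of $U$ one at a time, we can extend $\phi$ in at least $(\beta d-b)^b\ge(\beta d/2)^b$ ways. These extensions agree with the conditioning, and each of them determines $\phi$. So outcomes of this kind have conditional probability at most $(\beta d/2)^{-b}$. There are at most $(Dd)^b/b!$ choices of $U$, and hence $X_v\cup Y_v$ has conditional probability at most
\[
\pi=e^{-cd}+\frac{(2D/\beta)^b}{b!}.
\]

The event $X_w\cup Y_w$ depends only on vertices within distance two of $w$. If $w$ is at distance at least four from $v$, it is therefore determined by the restriction of $\phi$ to $A\setminus N_v$. Thus $X_v\cup Y_v$ has probability at most $\pi$ conditionally on the failure of any family of such events. At most $(Dd+1)^3$ vertices lie within distance three of $v$, and $e\pi(Dd+1)^3\le1$ for large $d$. By the lopsided Lov\'asz Local Lemma \cite{ES}, there is a $\phi$ for which no $X_v$ and no $Y_v$ occurs.

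For this $\phi$, every $u\in A$ has $|L_\phi(u)|\ge\beta d>b$. Consequently every vertex has fewer than $b$ blank neighbours in $A$, and the blank vertices can be coloured greedily. After this, each $v\in B$ still has at least $2\delta d-b\ge\delta d$ unused colours in its list.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{main}.}
Put $\eta=\min\{\varepsilon,1\}/2$. Let $D$ and the levels be given by Lemma~\ref{lev}, and let $\delta$ be given by Lemma~\ref{step}. Write $V_j$ for the set of vertices of level $j$, with $V_{-1}=\emptyset$. Call a colour {\em available} at $v$ if it is in the list of $v$ and appears on no neighbour of $v$.

We colour the levels from the highest to the lowest. We maintain that, just before $V_j$ is coloured, each of its vertices has at least $\delta d$ available colours. This is clear for the highest level.

Suppose that $V_j$ is the next level to be coloured. All coloured vertices have level at least $j+1$. By {\bf L1}, each vertex of $V_{j-1}$ has at least $(1+\varepsilon)d-(1+\eta)d\ge\eta d$ available colours. By {\bf L2}, the graph $G[V_j\cup V_{j-1}]$ has maximum degree at most $Dd$. Apply Lemma~\ref{step} to it, with $A=V_j$, $B=V_{j-1}$ and the available colours as lists. This colours $V_j$ and leaves at least $\delta d$ colours available at each vertex of $V_{j-1}$.
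\hspace*{\fill}$\Box$

\section{Gadgets}
\label{gadgets}

The lower bounds need graphs that are simple at small scale but force many colours. We adapt the constructions of Tutte and Zykov \cite{De,Zy}, using hypergraphs of large girth as in \cite{KN}. The additional task is to keep the layers thin while each new vertex receives $s$ edges per layer.

\begin{Th}
\label{gadget}
For all integers $t\ge s\ge1$ and $g\ge3$ there is a graph $Z$ that is the edge-disjoint union of $t$ layers and has the following properties.
\begin{enumerate}
\item[\bf Z0] Every layer has treewidth at most $s$.
\item[\bf Z1] Every layer is bipartite. If $s=2$, every $2$-connected subgraph of a layer is a copy of $K_{2,n}$ for some $n$.
\item[\bf Z2] Every cycle of length at most $g$ lies in a single layer.
\item[\bf Z3] $\chi(Z)\ge s(t-s+2)$.
\end{enumerate}
\end{Th}
\begin{pf}
During the construction each layer carries a family of {\em sockets}, which are non-empty sets of at most $s$ vertices. The {\em completion} of a layer is obtained by turning each of its sockets into a clique. The completion of the whole graph is the union of the completed layers. We only take disjoint unions and add vertices. When a vertex $v$ is added, exactly one of the following happens in each layer.
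\begin{enumerate}
\item[(a)] Nothing.
\item[(b)] $v$ is joined to one old vertex.
\item[(c)] $v$ is joined to all vertices of one socket of the layer.
\item[(d)] $v$ gets no edge, but $T\cup\{v\}$ becomes a socket, where $T$ is empty or is a socket of the layer with fewer than $s$ vertices.
\end{enumerate}

Any graph built in this way satisfies {\bf Z0} and {\bf Z1}. Indeed, in a completed layer each new vertex is joined to a clique of size at most $s$, which gives {\bf Z0}. To $2$-colour a layer, make $v$ white in cases (a) and (d), black in case (c), and different from its neighbour in case (b). This is proper because only vertices added by (d) lie in sockets of the layer. If $s=2$, induction shows that each non-trivial block of a completed layer is a single edge, or consists of a socket $\{x,y\}$ and some vertices adjacent to $x$ and $y$. The edge $xy$ is not in the layer itself, and {\bf Z1} follows.

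Put $q=s(t-s+2)-1=(t-s+1)s+(s-1)$. For $1\le k\le q$ write $k=ms+j$ with $0\le j<s$. Note that $m+j<t$ if $k<q$, and $m+j=t$ if $k=q$. A {\em $k$-frame} is a tuple $(S_1,\dots,S_m,T)$, where $S_i$ is a socket of size $s$ in layer $i$ and $T$ is a socket of size $j$ in layer $m+1$ (with $T=\emptyset$ if $j=0$). It is {\em rainbow} in a colouring if its sets carry $k$ distinct colours in total. We build graphs $Z_1,\dots,Z_{q+1}$ such that:
\begin{enumerate}
\item[\bf I1] for $k\le q$, the graph $Z_k$ has a $k$-frame, and every proper $q$-colouring of $Z_k$ has a rainbow one;
\item[\bf I2] the completed layers of $Z_k$ are edge-disjoint, and every cycle of length at most $g$ in the completion lies in one of them.
\end{enumerate}
The graph $Z_1$ is a single vertex, forming a socket in layer $1$.

Suppose that $Z_k$ has been built, with $k\le q$, and that it has $N$ $k$-frames. By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is an $N(t+1)$-uniform hypergraph $\mathcal H$ with chromatic number greater than $q^{|V(Z_k)|}$ and no cycle of length at most $g$. Take a separate copy of $Z_k$ for each vertex of $\mathcal H$. For each hyperedge $e$ and each $k$-frame $(S_1,\dots,S_m,T)$, reserve $m+j+1$ of the copies in $e$, using disjoint sets of copies for different frames. Add a vertex $v$, and attach it as follows, using a different reserved copy for each attachment.
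\begin{itemize}
\item For $i\le m$, join $v$ in layer $i$ to a copy of $S_i$.
\item Join $v$ to a copy of each of the $j$ vertices of $T$, using one edge in each of the last $j$ layers.
\item If $k<q$, take a copy $T'$ of $T$ and make $T'\cup\{v\}$ a socket in layer $m+1$.
\end{itemize}
The bounds on $m+j$ ensure that no layer is used twice. Call the result $Z_{k+1}$.

If $k<q$, the chosen copies of $S_1,\dots,S_m$ and the socket $T'\cup\{v\}$ form a $(k+1)$-frame (with an empty last entry appended if $j+1=s$). In any proper $q$-colouring of $Z_{k+1}$, some hyperedge $e$ has all its copies of $Z_k$ coloured identically. Take a $k$-frame that is rainbow in this colouring of $Z_k$. The vertex $v$ added for $e$ and this frame is adjacent to vertices of all its $k$ colours, so $v$ has a further colour. For $k<q$ this proves {\bf I1}. For $k=q$ it shows that $Z_{q+1}$ has no proper $q$-colouring.

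It remains to check {\bf I2}. The completed layers are edge-disjoint because a new vertex uses different copies in different layers. Let $\Gamma$ be the bipartite graph that joins each new vertex to the copies in which it has a neighbour in the completion. Two new vertices adjacent in $\Gamma$ to the same copy come from different hyperedges. A cycle of $\Gamma$ through at most $g$ new vertices would therefore give a non-backtracking closed walk in the incidence graph of $\mathcal H$, and hence a cycle of $\mathcal H$ of length at most $g$. So $\Gamma$ has no such cycle.

Let $O$ be a cycle of length at most $g$ in the completion of $Z_{k+1}$. New vertices are pairwise non-adjacent. If a new vertex $v$ of $O$ had its two neighbours on $O$ in different copies, then $v$ and the path $O-v$ would yield a cycle of $\Gamma$ of the kind just excluded. Hence $O$ meets only one copy. The two neighbours on $O$ of each new vertex lie in a socket of that copy, so they are adjacent in the completed layer that contains both edges to the new vertex. Replace each such path of length two by this edge. If $O$ has only two old vertices, it lies in the completed layer containing the edge between them. Otherwise we obtain a cycle in the completion of $Z_k$. This lies in one completed layer by induction, and so does $O$.

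The graph $Z=Z_{q+1}$ thus satisfies {\bf Z2} and {\bf Z3}.
\end{pf}

\section{Minor-Free Graphs}
\label{minors}

We first apply the results above to layers with an excluded complete minor.

\begin{Th}
\label{minorfree}
Let $h\ge3$ and let $F$ be a fixed non-bipartite graph. The largest chromatic number of an $F$-free union of $t$ graphs with no $K_h$ minor is $(h-2+o(1))t$. The same holds for the list chromatic number.
\end{Th}

To use Theorem~\ref{main} we need a suitable decomposition. The next lemma is a version of the light edge argument of Ossona de Mendez, Oum and Wood \cite{OOW}. Sharper statements for planar graphs are in \cite{BKPY,BIKS}.

\begin{Le}
\label{light}
Let $a$, $s$ and $m$ be positive integers and put $C=2a(1+a+2^am)$. If $H$ is $K_{s+1,m}$-free and every minor of $H$ is $a$-degenerate, then $H$ has an $(s,C)$-decomposition.
\end{Le}
\begin{pf}
We claim that every non-empty subgraph $H'$ of $H$ has a vertex of degree at most $s$, or an edge whose ends both have degree at most $C$. Suppose not, and let $n=|V(H')|$. Let $B$ be the set of vertices of degree greater than $C$ in $H'$, so that $|B|<2an/C$. The remaining vertices form an independent set $A$, and each of them has at least $s+1$ neighbours in $B$.

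Build a graph $J$ on $B$, starting with no edges. Go through the vertices $v\in A$ in turn. If $v$ has two neighbours that are not yet adjacent in $J$, join one such pair and call $v$ {\em used}. The graph $J$ is a minor of $H$, so it has at most $a|B|$ edges and at most $2^a|B|$ non-empty cliques. Thus at most $a|B|$ vertices are used. The neighbourhood of an unused vertex contains a clique of $J$ of size $s+1$, and each such clique has fewer than $m$ common neighbours in $H$. Therefore $n\le(1+a+2^am)|B|<n$, a contradiction.

Now dismantle $H$ using the claim. At each step either delete a vertex of current degree at most $s$, making its current edges arcs directed away from it, or delete an edge whose ends have current degree at most $C$, calling it light. A vertex has degree at most $C$ when its first light edge is deleted, so it is incident with at most $C$ light edges.
\end{pf}

\begin{Th}
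\label{empire}
Fix positive integers $a$, $s$, $m$ and $r\ge3$, and fix $\varepsilon>0$. Let $t$ be sufficiently large, and let $H$ be a $t$-empire graph all of whose minors are $a$-degenerate. If $R(H)$ is $K_r$-free, and $H$ or $R(H)$ is $K_{s+1,m}$-free, then $R(H)$ is $(s+\varepsilon)t$-choosable.
\end{Th}
\begin{pf}
Delete the edges inside empires, and keep just one edge between each pair of adjacent empires. This does not change $R(H)$. Now two vertices that are adjacent, or have a common neighbour, lie in different empires. A copy of $K_{s+1,m}$ in $H$ would thus give one in $R(H)$, so $H$ is $K_{s+1,m}$-free under either hypothesis. By Lemma~\ref{light} it has an $(s,C)$-decomposition. The edges of $H$ and $R(H)$ correspond bijectively, so $R(H)$ has an $(st,Ct)$-decomposition. Apply Theorem~\ref{main} with $d=st$ and with $\varepsilon/s$ in place of $\varepsilon$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{minorfree}.}
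An $F$-free graph is $K_r$-free for $r=|V(F)|$. The disjoint union $H$ of the layers has no $K_h$ minor. By Mader's theorem \cite{Ma}, all its minors are $a$-degenerate for some $a$ depending only on $h$. Also $H$ is $K_{h-1,h-1}$-free, because contracting a matching of size $h-2$ in $K_{h-1,h-1}$ gives $K_h$. The upper bound follows from Theorem~\ref{empire} with $s=h-2$.

For the lower bound take the graph $Z$ of Theorem~\ref{gadget} with $s=h-2$ and $g=|V(F)|$. Its layers have no $K_h$ minor by {\bf Z0}. It has no odd cycle of length at most $g$ by {\bf Z1} and {\bf Z2}, so it is $F$-free. Finally $\chi(Z)\ge(h-2)(t-h+4)$ by {\bf Z3}.
\hspace*{\fill}$\Box$

\section{Planar Graphs}
\label{planar}

For planar layers we can also deal with bipartite $F$. For a $2$-connected graph $F$, let $\sigma(F)=1$ if $F=K_{2,m}$ for some $m\ge2$, and let $\sigma(F)=2$ otherwise. The next theorem solves the $F$-free Earth--Moon and empire problems asymptotically.

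\begin{Th}
\label{earthmoon}
Let $F$ be a $2$-connected graph and let $\varepsilon>0$.
\begin{enumerate}
\item For all sufficiently large $t$, every $F$-free reduced graph of a planar $t$-empire graph is $(\sigma(F)+\varepsilon)t$-choosable. In particular so is every $F$-free graph of thickness at most $t$.
\item For every $t\ge2$ there is an $F$-free graph of thickness at most $t$ with chromatic number at least $\sigma(F)\,t$.
\end{enumerate}
\end{Th}
\begin{pf}
Minors of planar graphs are $5$-degenerate, and $F$-free graphs are $K_r$-free for $r=|V(F)|$. Since planar graphs are $K_{3,3}$-free, Theorem~\ref{empire} always applies with $s=2$. If $F=K_{2,m}$, it also applies with $s=1$. This proves the first part.

For the second part take the graph $Z$ of Theorem~\ref{gadget} with $s=\sigma(F)$ and $g=|V(F)|$. Its layers have treewidth at most two, so they are planar. By {\bf Z3}, its chromatic number is at least $t+1$ if $s=1$ and at least $2t$ if $s=2$. Any two edges of $F$ lie on a common cycle of length at most $g$. By {\bf Z2}, a copy of $F$ in $Z$ would therefore lie in one layer. For $s=1$ this is impossible because the layers are forests, and for $s=2$ it is excluded by {\bf Z1}.
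\end{pf}

Taking $F=K_{2,2}$ in the first part, and $s=1$ in Theorem~\ref{gadget}, shows that the answer for graphs of girth at least $g$ is $(1+o(1))t$ for every fixed $g\ge5$.

Above the threshold of Theorem~\ref{earthmoon}, the colouring problem is trivial. Just below it the problem is already hard. The proof uses the method of McGrae and Zito \cite{MZ}, in which colour constraining gadgets replace a vertex by many vertices that are forced to share a colour.

\begin{Th}
\label{hard}
Let $F$ be $2$-connected, and let $k$ and $t$ be fixed integers with $3\le k<\sigma(F)(t-1)$. It is {\rm NP}-complete to decide whether an $F$-free graph, given as a union of $t$ planar layers, is $k$-colourable.
\end{Th}
\begin{pf}
Membership in NP is clear. By Theorem~\ref{earthmoon} there is an $F$-free graph of thickness at most $t-1$ that is not $k$-colourable. Take a minimal subgraph with this property and delete an edge $uv$. The resulting graph $B$ is $k$-colourable, and $u$ and $v$ have the same colour in each of its $k$-colourings. Put $g=|V(F)|$.

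We reduce from $k$-colourability of an arbitrary graph $X$ with no isolated vertices, which is NP-complete \cite{GJ}. Replace each vertex $x$ of $X$ by a chain of $g\deg(x)$ copies of $B$, in which the vertex $v$ of each copy is identified with the vertex $u$ of the next. The vertex $v$ of every $g$th copy is called a {\em terminal}, so the chain has $\deg(x)$ terminals. For each edge $xy$ of $X$, join a terminal in the chain of $x$ to one in the chain of $y$, using each terminal once. This takes polynomial time.

Identifying single vertices along a chain preserves planarity, so the chains fit in $t-1$ layers. The added edges form a matching, which is the last layer. Terminals of the same chain are at distance at least $g$ within it, so no cycle of length at most $g$ uses a matching edge. A copy of $F$ would thus lie in one chain and, being $2$-connected, in one copy of $B$. Hence the graph is $F$-free. In a $k$-colouring all terminals of a chain have the same colour, and any colour can be prescribed for them. So the graph is $k$-colourable if and only if $X$ is.
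\end{pf}

The upper bound $(2+o(1))t$ holds for every fixed $F$, and by Theorem~\ref{earthmoon} it is attained whenever $F$ has a $2$-connected subgraph other than some $K_{2,m}$. We have not determined the constant for all remaining graphs $F$ with a cycle, such as two copies of $K_{2,3}$ sharing a vertex. For these it lies between $1$ and $2$. It would also be interesting to know the size of the error term in Theorem~\ref{earthmoon}, and in particular whether $2t+O(1)$ colours suffice for $K_4$-free graphs of thickness $t$.

\begin{thebibliography}{99}

\bibitem{BKPY}
J.~Balogh, M.~Kochol, A.~Pluh\'ar, and X.~Yu.
Covering planar graphs with forests.
{\em J. Combin. Theory Ser. B}, 94:147--158, 2005.

\bibitem{Be}
A.~Bernshteyn.
The Johansson--Molloy theorem for DP-coloring.
{\em Random Structures Algorithms}, 54:653--664, 2019.

\bibitem{BIKS}
O.~V. Borodin, A.~O. Ivanova, A.~V. Kostochka, and N.~N. Sheikh.
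Decompositions of quadrangle-free planar graphs.
{\em Discuss. Math. Graph Theory}, 29:87--99, 2009.

\bibitem{BF}
D.~Brada\v{c}, J.~Fox, R.~Steiner, B.~Sudakov, and S.~Zhang.
Coloring small locally sparse degenerate graphs and related problems.
arXiv:2601.15245, 2026.

\bibitem{De}
B.~Descartes.
Solution to advanced problem 4526.
{\em Amer. Math. Monthly}, 61:352, 1954.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
On chromatic number of graphs and set-systems.
{\em Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer.
Lopsided Lov\'asz Local Lemma and Latin transversals.
{\em Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}.
Freeman, 1979.

\bibitem{He}
P.~J. Heawood.
Map-colour theorem.
{\em Quart. J. Pure Appl. Math.}, 24:332--338, 1890.

\bibitem{Hu}
J.~P. Hutchinson.
Coloring ordinary maps, maps of empires, and maps of the moon.
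{\em Math. Mag.}, 66:211--226, 1993.

\bibitem{JR}
B.~Jackson and G.~Ringel.
Solution of Heawood's empire problem in the plane.
{\em J. Reine Angew. Math.}, 347:146--153, 1984.

\bibitem{Jo}
A.~Johansson.
The choice number of sparse graphs.
Manuscript, 1996.

\bibitem{KP}
T.~Kelly and L.~Postle.
On the density of critical graphs with no large cliques.
arXiv:1911.02661, 2019.

\bibitem{KN}
A.~V. Kostochka and J.~Ne\v{s}et\v{r}il.
Properties of Descartes' construction of triangle-free graphs with high chromatic number.
{\em Combin. Probab. Comput.}, 8:467--472, 1999.

\bibitem{KS}
A.~V. Kostochka and M.~Stiebitz.
On the number of edges in colour-critical graphs and hypergraphs.
{\em Combinatorica}, 20:521--530, 2000.

\bibitem{Ma}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
{\em Math. Ann.}, 174:265--268, 1967.

\bibitem{MZ}
A.~R.~A. McGrae and M.~Zito.
The complexity of the empire colouring problem.
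arXiv:1109.2162, 2011.

\bibitem{Mo}
M.~Molloy.
The list chromatic number of graphs with small clique number.
{\em J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{OA}
OpenAI.
Correspondence coloring graphs with a forbidden clique.
Preprint, {\tt github.com/openai/math}, 2026.

\bibitem{OOW}
P.~Ossona de Mendez, S.~Oum, and D.~R. Wood.
Defective colouring of graphs excluding a subgraph or minor.
{\em Combinatorica}, 39:377--410, 2019.

\bibitem{Ri}
G.~Ringel.
{\em F\"arbungsprobleme auf Fl\"achen und Graphen}.
VEB Deutscher Verlag der Wissenschaften, 1959.

\bibitem{Sh}
J.~B. Shearer.
On the independence number of sparse graphs.
{\em Random Structures Algorithms}, 7:269--271, 1995.

\bibitem{Sz}
S.~Szeider.
Biplanar graphs with independence number two are 9-colorable.
arXiv:2609.28102, 2026.

\bibitem{Zy}
A.~A. Zykov.
On some properties of linear complexes.
{\em Mat. Sbornik}, 24:163--188, 1949.

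\end{thebibliography}
\end{document}
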